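\documentclass[11pt,a4paper]{article}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Defo}{Def}

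\begin{document}
\title{A monotonicity inequality for the splitting of vertices of hyperbolic cone-$3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montcouquiol and Wei{\ss} constructed deformations which split the vertices of a hyperbolic cone-$3$-manifold with cone angles less than $2\pi$ along an admissible pair-of-pants decomposition by splittable curves. They showed that these deformations are parametrized by the old cone angles and the new edge lengths. We prove that the same data determine all nearby structures which are split along an arbitrary given multicurve with new cone angles at most $2\pi$. No admissibility, splitting or compatibility condition is needed, and any of the new lengths may be replaced by the corresponding cone angle. For splittable curves the parametrization is locally onto, and a pair-of-pants decomposition by such curves always exists.

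\medskip
\noindent\emph{AMS classification:} 57M50, 58D27
\end{abstract}

\section{Introduction}

A smooth hyperbolic metric on a closed $3$-manifold cannot be deformed. Once conical singularities along a graph are allowed, deformations do exist, and a basic problem is to find geometric quantities which parametrize them. This problem is central to the geometrization of orbifolds \cite{BLP,CHK}, and by doubling it contains the corresponding problem for convex polyhedra \cite{MM,Mo}.

In what follows, $X$ is a closed, connected, oriented hyperbolic cone-$3$-manifold with singular locus $\Sigma\neq\emptyset$ and smooth part $M=X\setminus\Sigma$. We assume that the cone angles of its $N$ edges form a vector $\alpha^0\in(0,2\pi)^N$ and, as in \cite{MW}, that no component of $\Sigma$ is a circle. The link $L_j$ of a vertex $v_j$ is a spherical cone-sphere with at least three cone points, and $N_j$ denotes its smooth part. Near $X$, the holonomy character identifies the deformation space $\Defo(M)$ of hyperbolic structures on $M$ with the $\SL_2(\C)$-character variety of $\pi_1M$.

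For a fixed singular locus the problem is solved by the following result. It is due to Hodgson and Kerckhoff \cite{HK1} for singular links and to Wei{\ss} \cite{We1} for cone angles at most $\pi$. The general case was proven by Montcouquiol \cite{Mo}, building on \cite{MM}, and by Wei{\ss} \cite{We2}.

\begin{thm}\label{thm:old}
Near $X$, the cone angles are local coordinates on the space of hyperbolic cone-manifold structures on the pair $(X,\Sigma)$.
\end{thm}

A vertex of valence at least four can also split into a tree. The meridians of the new edges are then disjoint curves $\nu_i$ on $\coprod N_j$. The main theorem of Montcouquiol and Wei{\ss} \cite[Theorem 1.2]{MW} says that the old cone angles and the new lengths are local coordinates on a space of such deformations. It is subject to three restrictions.
\begin{itemize}
\item The curves form a pair-of-pants decomposition which is \emph{admissible}: the holonomy of every pair of pants is irreducible.
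\item Every curve is \emph{splittable}: its holonomy is a non-trivial rotation, and its development winds monotonically around the axis.
\item Only \emph{compatible} deformations are considered, namely those given near $\Sigma$ by an explicit cut-and-paste construction.
\end{itemize}
As explained in \cite[sections 3.2 and 4.3]{MW}, vertices can also split along curves which are not splittable, and the coordinates constructed there break down for curves with trivial holonomy. Our aim is a rigidity theorem free of all three restrictions. We first fix some notation.

A \emph{multicurve} is a family $\vec\nu=(\nu_1,\ldots,\nu_n)$ of disjoint simple closed curves on $\coprod N_j$ whose complementary components, called \emph{pieces}, have negative Euler characteristic. For $I\subset\{1,\ldots,n\}$, let $\Sigma_I$ be obtained from $\Sigma$ by replacing the vertices with the unknotted trees whose inner edges have the meridians $\nu_i$, $i\in I$. Then $X\setminus\Sigma_I$ and $M$ have a common compact core. A cone-manifold \emph{of type} $\vec\nu$ is any hyperbolic cone-manifold structure on one of the pairs $(X,\Sigma_I)$ with old cone angles $\alpha\in(0,2\pi)^N$. We write $\ell_i$ and $\beta_i$ for the length and the cone angle of the $i$-th new edge; the value $\beta_i=2\pi$ is allowed. For $i\notin I$ we put $\ell_i=0$, and $\beta_i$ is the rotation angle of the holonomy of $\nu_i$, see \eqref{eq:trace}.

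The main case is $\beta_i\le2\pi$. Since the deformations of \cite{MW} may create larger angles, we fix more generally $w\in\Z_{\ge0}^n$, with $w_i=0$ whenever $\nu_i$ has trivial holonomy in $X$, and require
$$
2\pi w_i<\beta_i\le2\pi(w_i+1)\qquad(i\in I).
$$
Note that $w=0$ is permitted for every multicurve. Let
$$
S(X,\vec\nu,w)\subset\Defo(M)\times\R^n_{\ge0}
$$
be the set of pairs formed by the hyperbolic structure and the length vector $\ell$ of such a cone-manifold. Finally, let $\dist$ be the distance on the character variety induced by an affine embedding through finitely many traces, and let $[x]_+=\max(x,0)$.

\begin{thm}\label{thm:main}
Let $\vec\nu$ be any multicurve. There are an open neighbourhood $\U$ of $X$ in $S(X,\vec\nu,w)$ and a constant $C$ such that any two elements $Y,Y'$ of $\U$, with holonomy characters $\chi,\chi'$, satisfy
\begin{equation}\label{eq:main}
\dist(\chi,\chi')^2\le C\Big(|\alpha-\alpha'|+\sum_{i=1}^n\big[(\beta_i-\beta_i')(\ell_i-\ell_i')\big]_+\Big).
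\end{equation}
In particular, $(\alpha,\ell):\U\to(0,2\pi)^N\times\R^n_{\ge0}$ is a homeomorphism onto its image.
\end{thm}

Lengths and angles enter \eqref{eq:main} symmetrically, so one obtains $2^n$ systems of parameters at once.

\begin{cor}\label{cor:mixed}
For each $i$ let $x_i$ be either $\ell_i$ or $\beta_i$. The hyperbolic structure of an element of $\U$ is determined by $(\alpha,x)$. If $w=0$, then $(\alpha,x)$ maps the stratum
$$
\U^\circ=\{Y\in\U:\ \ell_i>0\text{ and }\beta_i<2\pi\text{ for all }i\}
$$
homeomorphically onto an open (possibly empty) subset of $\R^{N+n}$.
\end{cor}

For $x=\beta$ this says that rigidity relative to the cone angles holds on a whole neighbourhood of $X$ in the closed stratum, although the singular locus degenerates there. Existence does require a condition on $\vec\nu$, see section \ref{sec:trivial}. The splitting condition alone is sufficient, and it can always be met.

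\begin{thm}\label{thm:onto}
\begin{enumerate}
\item Let $\vec\nu$ be a multicurve of splittable curves, and let $w$ be determined by the cone angles along them. Then
$$
(\alpha,\ell):S(X,\vec\nu,w)\to(0,2\pi)^N\times\R^n_{\ge0}
$$
is a local homeomorphism at $X$.
\item There is a pair-of-pants decomposition of $\coprod N_j$ by splittable curves with $w=0$. Hence $X$ is a limit of cone-manifolds with trivalent singular locus, old cone angles $\alpha^0$, and all cone angles less than $2\pi$.
\end{enumerate}
\end{thm}

These results have three limitations. The neighbourhood $\U$ depends on $\vec\nu$. We do not determine the image of $(\alpha,\ell)$ when $\vec\nu$ is not splittable. Lastly, as in \cite{MW}, structures are compared in $\Defo(M)$, and we make no claim on the uniqueness of the completion of a compact core.

The action-angle coordinates of \cite{MW} are not available without admissibility, and we use no coordinates at all. In section \ref{sec:form} we show that a natural form $Q$ on the infinitesimal deformations preserving $\alpha$ is positive definite. This strengthens the vanishing theorem of \cite{We2}. It rests on a Bochner formula whose boundary term has a sign, an idea of Hodgson and Kerckhoff \cite{HK1,HK2}. In section \ref{sec:tube} we compare two splittings through an exact Stokes formula, and find that a failure of \eqref{eq:main} would produce a class with $Q\le0$. The results above are deduced in section \ref{sec:shape}. Mixed coordinates of lengths and angles were obtained earlier from a definiteness property by Choi and Series \cite{CS}, for the bending lines of convex cores.

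\section{A definite form on infinitesimal deformations}\label{sec:form}

\subsection{The bundle of infinitesimal isometries}

The group $G=\SL_2(\C)$ acts on the hyperboloid $\H^3\subset\R^{1,3}$, and its Lie algebra $\g$ acts on $\R^{1,3}$ by skew endomorphisms. The Killing field $u(p)=Zp$ of $Z\in\g$ has a rotation vector $v$, defined by $\nabla_Vu=v\times V$. In curvature $-1$ one has $\nabla_Vv=V\times u$. Thus $v$ is again a Killing field, and we write $v(p)=(JZ)p$. The map $J:\g\to\g$ commutes with the adjoint action.

Let $\E$ be the flat bundle over $M$ associated with $\Ad\circ\hol$, where $\hol$ is the holonomy of $X$. Setting $s=v+iu$ identifies $\E$ with $TM\otimes\C$, and the flat connection becomes
$$
D_Vs=\nabla_Vs+i\,V\times s.
$$
An $\E$-valued $1$-form is then a field of endomorphisms $\omega=a+ib$. In a positive orthonormal frame put $\sk\omega=\sum e_k\times\omega(e_k)$; it vanishes exactly when $a$ and $b$ are symmetric. We have
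\begin{equation}\label{eq:Ds}
\sk Ds=\curl s-2is,\qquad\tr Ds=\dv s.
\end{equation}
A closed form is locally exact, and therefore satisfies
\begin{equation}\label{eq:closed}
\dv\sk\omega=-2i\tr\omega.
\end{equation}

For vector-valued $1$-forms we write
$$
\langle a\wedge b\rangle(V,W)=\langle aV,bW\rangle-\langle aW,bV\rangle,\qquad(e\times a)(V,W)=V\times aW-W\times aV.
$$
Expanding in a frame gives $\langle(e\times a)\wedge a\rangle=\big((\tr a)^2-\tr(a^2)\big)\mathrm{vol}$. If $\omega$ is closed, then $d^\nabla a=e\times b$ and $d^\nabla b=-e\times a$. Hence
\begin{equation}\label{eq:bochner}
d\langle a\wedge b\rangle=-\Phi(\omega)\,\mathrm{vol},\qquad\Phi(\omega)=\tr(a^2)-(\tr a)^2+\tr(b^2)-(\tr b)^2.
\end{equation}
Note that $\Phi(\omega)=|\omega|^2$ if $\sk\omega=0$ and $\tr\omega=0$.

\subsection{The Hodge--Dirac operator}

On pairs $\xi=(s,f)$ consisting of a complex vector field and a complex function, consider the symmetric operator
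$$
\D(s,f)=(\curl s+\nabla f,\,-\dv s).
$$
Its symbol at a unit vector is an isometry, and $\D^2(s,f)=(\nabla^*\nabla s-2s,\nabla^*\nabla f)$. Let $H^1_0$ be the closure in the $H^1$-norm of the smooth pairs with compact support in $M$. The next lemma is a form of the essential self-adjointness established by Wei{\ss} \cite{We1,We2}. We include a proof for completeness.

\begin{lemma}\label{lem:dirac}
The operator $\D-2i:H^1_0\to L^2$ is onto.
\end{lemma}

\begin{proof}
On $H^1_0$ we have $\|(\D-2i)\xi\|^2=\|\D\xi\|^2+4\|\xi\|^2\ge\|\nabla\xi\|^2+2\|\xi\|^2$, so the range is closed. An element $\xi\in L^2$ orthogonal to the range is smooth and satisfies $\D\xi=-2i\xi$. We have to show that $\xi=0$.

\emph{Edges.} We claim that $\zeta=\varphi\xi$ lies in $H^1_0$ for every Lipschitz function $\varphi$ on $X$ which vanishes near the vertices. We may assume that $\varphi$ is supported in a cylindrical chart $(r,\theta,z)$ around an edge. Write its cone angle as $2\pi/\gamma$, so that $\gamma>1$. The formula for $\D^2$, applied to $[r-\delta]_+\zeta$ with $\delta\to0$, gives $r\nabla\zeta\in L^2$. In the cylindrical frames, $\D$ differs by $O(r^2)\nabla+O(r)$ from the corresponding operator $\D_0$ on the product of a flat cone with $\R$. Thus $\D_0\zeta\in L^2$. On compactly supported pairs the graph norm of $\D_0$ is the $H^1$-norm. So it suffices to show that $\D_0$ is essentially self-adjoint.

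Let $\D_0(s,f)=\pm i(s,f)$ with $(s,f)\in L^2$, and decompose into Fourier modes $e^{i(k\gamma\theta+\tau z)}$, $k\in\Z$. Since $\D_0^2=\nabla^*\nabla$, each component of a mode is a multiple of a Bessel function $K_\mu(\sqrt{1+\tau^2}\,r)$. Here $\mu=k\gamma$ for $f$ and $s_z$, and $\mu=k\gamma\pm1$ for $s_r\pm is_\theta$. Square integrability forces the component to vanish unless $|\mu|<1$. If $k=0$, then $s_r=s_\theta=0$. The equation now says that $f$ and $s_z$ are independent of $r$, so they vanish. If $k\ne0$, then $f=s_z=0$, and the equation says that $s$ is closed and coclosed on the two-dimensional cone. It is also an eigenfield of the Laplacian of that cone with eigenvalue $-(1+\tau^2)$, so it vanishes. This proves the claim.

\emph{Vertices.} Let $r$ now be the distance to $v_j$, and put $I(r)=1+\int_{N_j}|\xi|^2(r,\cdot)$, using the area form of the link. By the claim we may test the equation $\nabla^*\nabla\xi=(-2s,-4f)$ against $\varphi(r)\xi$. In the sense of distributions this gives
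$$
I''+2\coth(r)I'\ge2\int_{N_j}|\nabla\xi|^2.
$$
The equation $\D\xi=-2i\xi$ bounds the radial derivative by the tangential ones: $|\nabla_r\xi|\le\sqrt2\,|\nabla_T\xi|+2|\xi|$. Hence we have the refined Kato inequality $|\nabla\xi|^2\ge\frac43|\nabla_r\xi|^2-4|\xi|^2$. Since $I'^2\le4I\int_{N_j}|\nabla_r\xi|^2$, we get
$$
I''+2\coth(r)I'\ge\tfrac23I'^2/I-8I.
$$
Therefore $y=I^{1/3}\sinh r$ satisfies $y''\ge-2y$. As $\int Ir^2\,dr<\infty$, we have $\liminf_{r\to0}y=0$. The maximum principle on a short interval then yields $y=O(r)$, so $I$ is bounded.

Finally, let $\varphi$ be a cut-off function which is $0$ within distance $\delta$ of the vertices and $1$ beyond distance $2\delta$, with $|\nabla\varphi|\le1/\delta$. Since $\varphi\xi\in H^1_0$, the $L^2$-product of $\D(\varphi\xi)$ with $\varphi\xi$ is real. Hence $2\|\varphi\xi\|^2\le\int|\nabla\varphi||\xi|^2=O(\delta^2)$, and $\xi=0$.
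\end{proof}

\subsection{Positivity}

For $p\in\H^3$ and a $\g$-valued $1$-form $\eta$ put
$$
q_p(\eta)=\langle(J\eta)p\wedge\eta p\rangle.
$$
The form $\langle a\wedge b\rangle$ in \eqref{eq:bochner} is $q_p(\omega)$, with $p$ given by the developing map. The group $\hol(\pi_1N_j)$ fixes the developed vertex $o_j\in\H^3$, so $q_{o_j}$ is defined on $\E$-valued forms on $N_j$. We orient $N_j$ as the boundary of a ball around $v_j$.

Let $\mathcal H\subset H^1(M;\E)$ be the space of classes which vanish on all meridians of $\Sigma$. For $c\in\mathcal H$, the restriction of $c$ to $N_j$ has a compactly supported representative $\eta_j$, and we set
$$
Q(c)=\sum_j\int_{N_j}q_{o_j}(\eta_j).
$$
Two choices of $\eta_j$ differ by a compactly supported form $Ds$. The splitting of $\E|_{N_j}$ into rotations and translations at $o_j$ is parallel, so Stokes' theorem shows that $Q(c)$ is well defined. Up to a constant, the $j$-th term is Goldman's symplectic pairing \cite{Go} of the rotational and translational parts of $c|_{N_j}$. The vanishing theorem of \cite{We2} treats the case where one of these two parts is zero at each vertex.

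\begin{thm}\label{thm:positive}
We have $Q(c)>0$ for every non-zero $c\in\mathcal H$.
\end{thm}

\begin{proof}
Choose disjoint neighbourhoods of the open edges which are conical near the vertices. Their smooth parts retract onto meridians. After shrinking them, $c$ thus has a representative $\eta$ which vanishes on them. Integrating along the rays from $v_j$, we can arrange in addition that near $v_j$ the form $\eta$ is the radial pull-back of a compactly supported form $\eta_j$ on $N_j$. Then $|\eta|=O(1/r)$, so $\eta\in L^2$.

Let $s$ be smooth with compact support in $M$. Integrate \eqref{eq:bochner} for $\eta+Ds$ over the complement of the balls of radius $r$ around the vertices. The edges contribute no boundary term, and as $r\to0$ we obtain
\begin{equation}\label{eq:Q}
Q(c)=\int_M\Phi(\eta+Ds).
\end{equation}
By continuity, \eqref{eq:Q} holds for all $s\in H^1_0$.

By Lemma \ref{lem:dirac} there is $(s,f)\in H^1_0$ with $(\D-2i)(s,f)=(-\sk\eta,\tr\eta)$. It is smooth on $M$ by elliptic regularity. By \eqref{eq:Ds}, the closed form $\omega=\eta+Ds$ satisfies $\sk\omega=-\nabla f$ and $\tr\omega=-2if$. Now \eqref{eq:closed} reads $\dv\nabla f=4f$, and since $f\in H^1_0$ this forces $f=0$. Hence $Q(c)=\int_M|\omega|^2$, which is positive unless $\eta$ is exact.
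\end{proof}

\section{Comparing two deformations of the singular tube}\label{sec:tube}

\subsection{The holonomy of a splitting}

In $\operatorname{PSL}_2(\C)$, a rotation by $\beta$ cannot be distinguished from a rotation by $2\pi-\beta$ about the reversed axis. We remove this ambiguity by fixing a spin structure on the closed manifold $X$. It determines a lift to $G$ of the holonomy of every hyperbolic structure on $X\setminus\Sigma_I$, and this lift varies continuously on $\Defo(M)$. All holonomies are lifted in this way. On the links this is the canonical lift of Mondello and Panov \cite{MP}, and the second part of the next lemma uses their triangle inequality argument.

For an oriented geodesic $\sigma$, let $R_\sigma\in\g$ generate the right-handed rotation of unit speed about $\sigma$. Thus $\exp(2\pi R_\sigma)=-\id$, and $(JR_\sigma)\sigma=\dot\sigma$ if $\sigma$ has unit speed.

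\begin{lemma}\label{lem:spin}
\begin{enumerate}
\item The left-handed meridian of an edge with cone angle $\beta$ and developed axis $\sigma$ has holonomy $\exp((2\pi-\beta)R_\sigma)$.
\item No simple closed curve on $N_j$ has holonomy $-\id$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along the meridian, the cylindrical frame develops to an orbit of $\exp(-\theta R_\sigma)$, $0\le\theta\le\beta$. This frame makes one full turn relative to a framing of the meridian disc, so its lift to the spin bundle does not close up. The holonomy is therefore $-\exp(-\beta R_\sigma)$.

Identify the stabilizer of $o_j$ in $G$ with the unit sphere $\SU(2)$. A loop around a cone point of angle $\alpha^0_k$ has holonomy at distance $\pi-\alpha^0_k/2$ from $\id$. By the Gauss--Bonnet formula, the sum of these numbers over $L_j$ is less than $2\pi$. So the sum is less than $\pi$ over one of the two discs bounded by the curve. The curve is a product of loops around the cone points of that disc, and hence its holonomy is at distance less than $\pi$ from $\id$.
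\end{proof}

In particular, if $Y\in S(X,\vec\nu,w)$ has holonomy $\rho$ and $\mu_k$ is an old meridian, then
\begin{equation}\label{eq:trace}
\tr\rho(\mu_k)=-2\cos(\alpha_k/2),\qquad\tr\rho(\nu_i)=-2\cos(\beta_i/2).
\end{equation}
When $\ell_i=0$ we take the second formula as the definition of $\beta_i\in[2\pi w_i,2\pi(w_i+1)]$. Thus $\alpha$ and $\beta$ are continuous functions of the character. Moreover, if $\gamma$ is a simple closed curve on $N_j$, the principal logarithm $\log\rho(\gamma)$ is a smooth function of $\rho$ near $\hol$.

We now fix a vertex $v_j$ and write $o=o_j$. Let $F$ be the compact surface obtained from $L_j$ by removing small open discs around the cone points. Recall that $\rho_0=\hol|_{\pi_1F}$ is irreducible \cite[Lemma 2.2]{MW}, so $o$ is its only fixed point.

For $Y$ as above, each lift $\tilde P\subset\tilde F$ of a piece determines a developed vertex $x(\tilde P)\in\H^3$, equivariantly with respect to $\rho$. Let $\tilde P$ and $\tilde P_1$ be adjacent along a lift of $\nu_i$, oriented as part of $\partial\tilde P$, and denote the corresponding deck transformation by $\nu_i$ as well. Put
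$$
(\kappa_i,\lambda_i)=\begin{cases}(2\pi(w_i+1)-\beta_i,\ \ell_i)&w_i\text{ even},\\(\beta_i-2\pi w_i,\ -\ell_i)&w_i\text{ odd}.\end{cases}
$$
By Lemma \ref{lem:spin}, if $Y$ is close to $X$, then $0\le\kappa_i<2\pi$ and there is a unit speed geodesic $\sigma_i$ with
\begin{equation}\label{eq:axis}
\log\rho(\nu_i)=\kappa_iR_{\sigma_i},\qquad\sigma_i(0)=x(\tilde P),\qquad\sigma_i(\lambda_i)=x(\tilde P_1).
\end{equation}
Indeed, if $\ell_i>0$ we take the line containing the developed edge, reversed when $w_i$ is odd. If $\ell_i=0$, the two vertices coincide and are fixed by $\rho(\nu_i)$. We then take the oriented axis of $\log\rho(\nu_i)$, or any line through the vertex if $\kappa_i=0$.

\begin{lemma}\label{lem:fix}
Let $\rho_m\to\rho_\infty$ be representations of a group in $G$, and suppose that $\rho_\infty$ has a unique fixed point $o\in\H^3$. If $d(x_m,\rho_m(\gamma)x_m)\to0$ for every $\gamma$, then $x_m\to o$.
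\end{lemma}

\begin{proof}
Displacement functions are convex, so that of $\rho_m(\gamma)$ tends to zero uniformly on the segment $[o,x_m]$. If $d(o,x_m)\ge\delta>0$ along a subsequence, we obtain a fixed point of $\rho_\infty$ at distance $\delta$ from $o$.
\end{proof}

Suppose that $Y\to X$ and $\rho\to\hol$. The points $x(\tilde P)$ and $\rho(\gamma)x(\tilde P)$ are joined by a fixed number of segments with lengths among the $\ell_i$. Hence
\begin{equation}\label{eq:near}
x(\tilde P)\to o\quad\text{for every }\tilde P,
\end{equation}
whether or not the holonomy of the piece is irreducible.

\subsection{Flat connections on the links}

We parametrize the curves $\nu_i\subset F$ and the boundary circles by $t\in\R/\Z$, and fix a lift of each of them.

\begin{lemma}\label{lem:gauge}
For representations $\rho$ of $\pi_1F$ near $\rho_0$ there are maps $g_\rho:\tilde F\to G$, depending smoothly on $\rho$, with $g_\rho(\gamma x)=\rho(\gamma)g_\rho(x)$ and the following properties.
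\begin{enumerate}
\item The map $g_{\rho_0}$ takes values in the stabilizer of $o$.
\item On the chosen lift of $\nu_i$ we have $g_\rho(t)=\exp(t\log\rho(\nu_i))$.
\item Near the boundary circle $\mu_k$, the flat connection form $A_\rho=g_\rho^{-1}dg_\rho$ equals $z_k(\rho)R_k\,dt$. Here $R_k\in\g$ is fixed, and $z_k(\rho)\in\C$ is the solution of $2\cos(z_k/2)=\tr\rho(\mu_k)$ near $2\pi-\alpha^0_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\log\rho_0(\mu_k)=(2\pi-\alpha^0_k)R_k$. This matrix has distinct eigenvalues, so $\log\rho(\mu_k)=\Ad(h_\rho)(z_k(\rho)R_k)$ with $h_\rho$ smooth in $\rho$ and $h_{\rho_0}=\id$. On a collar of the lift of $\mu_k$ put $g_\rho=\exp(t\log\rho(\mu_k))h_\rho$. On a collar of the lift of $\nu_i$ use the formula in (2).

Equivariant maps are sections of a principal bundle over $F$. For $\rho_0$, the section given on the collars extends with values in the stabilizer of $o$, because $\SU(2)$ is simply connected. The bundles for nearby $\rho$ form a smoothly trivial family, in which the sections given on the collars are close to that of $\rho_0$. We extend them by cut-off functions.
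\end{proof}

The comparison rests on the following identity. It is important that it has no error term, since the vertices of two splittings may be much further apart than their holonomies.

\begin{lemma}\label{lem:stokes}
Let $A,A'$ be flat $\g$-valued connection forms on a surface and $B=A'-A$. Let $p,p'$ be maps to $\H^3$ with $dp+Ap=0$ and $dp'+A'p'=0$. Then
$$
d\langle(JB)p,p'\rangle=\tfrac12\big(\langle(JB)p\wedge Bp'\rangle+\langle(JB)p'\wedge Bp\rangle\big).
$$
\end{lemma}

\begin{proof}
Let $\bar\nabla=d+\frac12(A+A')$. Subtracting the two flatness equations gives $d^{\bar\nabla}B=0$, and hence $d^{\bar\nabla}(JB)=0$. Moreover $\bar\nabla p=\frac12Bp$ and $\bar\nabla p'=-\frac12Bp'$. The left-hand side, evaluated on $(V,W)$, is therefore the antisymmetrization in $V,W$ of
$$
\tfrac12\langle JB(W)B(V)p,p'\rangle-\tfrac12\langle JB(W)p,B(V)p'\rangle.
$$
Since $JB(W)$ is skew, this is the right-hand side.
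\end{proof}

\subsection{The contribution of a new edge}

\begin{lemma}\label{lem:lines}
Let $\sigma(\tau)=e^\tau\xi_++e^{-\tau}\xi_-$ and $\sigma'(\tau)=e^\tau\xi'_++e^{-\tau}\xi'_-$ be unit speed geodesics, and let $W=J(\kappa'R_{\sigma'}-\kappa R_\sigma)$. Put
$$
a_\pm=-\langle\xi_\pm,\xi'_\pm\rangle,\qquad b_\pm=-\langle\xi_\pm,\xi'_\mp\rangle,\qquad E(x)=\frac{e^x-1}{x}>0.
$$
The four numbers $a_\pm,b_\pm$ are non-negative with sum $\cosh d(\sigma(0),\sigma'(0))$, and
\begin{multline*}
\langle W\sigma(0),\sigma'(0)\rangle-\langle W\sigma(\lambda),\sigma'(\lambda')\rangle\\
=-c_1(\kappa+\kappa')(\lambda+\lambda')-c_2(\kappa-\kappa')(\lambda-\lambda'),
\end{multline*}
where $c_1=\sum_\pm a_\pm E(\pm(\lambda+\lambda'))$ and $c_2=\sum_\pm b_\pm E(\pm(\lambda-\lambda'))$.
\end{lemma}

\begin{proof}
The vectors $\xi_\pm,\xi'_\pm$ are null and future-pointing, which gives the signs. We have
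$$
\Psi(\tau,\tau'):=-\langle\sigma(\tau),\sigma'(\tau')\rangle=\sum_\pm\big(a_\pm e^{\pm(\tau+\tau')}+b_\pm e^{\pm(\tau-\tau')}\big).
$$
Using $(JR_\sigma)\sigma=\dot\sigma$ and the skewness of $JR_{\sigma'}$, we find
\begin{align*}
\langle W\sigma(\tau),\sigma'(\tau')\rangle&=(\kappa\partial_\tau+\kappa'\partial_{\tau'})\Psi\\
&=(\kappa+\kappa')\sum_\pm\pm a_\pm e^{\pm(\tau+\tau')}+(\kappa-\kappa')\sum_\pm\pm b_\pm e^{\pm(\tau-\tau')}.
\end{align*}
It remains to subtract the value at $(\lambda,\lambda')$ from the value at $(0,0)$.
\end{proof}

Fixing generators of $\pi_1M$, we regard its representations as points of a Euclidean space of tuples of matrices. We write $\Delta(Y,Y')$ for the expression in parentheses on the right of \eqref{eq:main}. This section leads up to the following statement.

\begin{prop}\label{prop:negative}
Let $Y_m,Y_m'\to X$ in $S(X,\vec\nu,w)$, with holonomies $\rho_m,\rho'_m\to\hol$ at distance $\delta_m=|\rho'_m-\rho_m|>0$. Suppose that $(\rho_m'-\rho_m)/\delta_m$ converges to $\dot\rho$ and that $\Delta(Y_m,Y'_m)=o(\delta_m^2)$. Then the class $c$ of the cocycle $\dot\rho\,\hol^{-1}$ lies in $\mathcal H$, and $Q(c)\le0$.
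\end{prop}

\begin{proof}
We work at one vertex and drop the index $m$. Put $B=A_{\rho'}-A_\rho$. Then $B/\delta$ converges uniformly on $F$ to the derivative $\dot A$ of $A_\rho$ in the direction $\dot\rho$. We have $\Ad(g_{\rho_0})\dot A=d(\dot g\,g_{\rho_0}^{-1})$, and this closed $\E$-valued form $\eta_j$ represents $c|_F$. Near the boundary circle $\mu_k$, formula \eqref{eq:trace} gives
\begin{equation}\label{eq:bdry}
B=(\alpha_k-\alpha_k')R_k\,dt=o(\delta^2).
\end{equation}
So $\eta_j$ vanishes near $\partial F$. As this holds at every vertex, $c\in\mathcal H$. Since $g_{\rho_0}$ fixes $o$, we also have $q_o(\eta_j)=q_o(\dot A)$.

On a closed piece $P\subset F$, the formulas $p=g_\rho^{-1}x(\tilde P)$ and $p'=g_{\rho'}^{-1}x'(\tilde P)$ define maps to $\H^3$ as in Lemma \ref{lem:stokes}. By \eqref{eq:near} both converge uniformly to $o$. That lemma and Stokes' theorem give
\begin{equation}\label{eq:limit}
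\int_Fq_o(\eta_j)=\lim\ \delta^{-2}\sum_P\int_{\partial P}\langle(JB)p,p'\rangle.
\end{equation}
By \eqref{eq:bdry}, the circles of $\partial F$ do not contribute to the limit.

Along $\nu_i$ we have $B=(\kappa_i'R_{\sigma'_i}-\kappa_iR_{\sigma_i})\,dt$, by \eqref{eq:axis} and Lemma \ref{lem:gauge}. There the pair $(p,p')$ is constant. It equals $(\sigma_i(0),\sigma_i'(0))$ on one side and $(\sigma_i(\lambda_i),\sigma'_i(\lambda'_i))$ on the other. By Lemma \ref{lem:lines} and the definition of $\kappa_i$ and $\lambda_i$, the two sides together contribute
$$
-c_1(\kappa_i+\kappa_i')(\lambda_i+\lambda_i')+c_2(\beta_i-\beta_i')(\ell_i-\ell_i')
$$
to the sum in \eqref{eq:limit}, where $c_1$ and $c_2$ are non-negative and bounded. The second term is at most $c_2\Delta(Y,Y')=o(\delta^2)$.

If $w_i$ is even, the first term is non-positive. If $w_i$ is odd, then $\hol(\nu_i)$ is non-trivial, so the endpoints of $\sigma_i$ and $\sigma_i'$ at infinity are $O(\delta)$ apart. The product of two bounded null vectors is quadratic in the angle between them, so $a_\pm=O(\delta^2)$. Since $\lambda_i+\lambda_i'\to0$, the first term is then $o(\delta^2)$. In all cases the limit \eqref{eq:limit} is non-positive. Summing over the vertices finishes the proof.
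\end{proof}

\section{Parametrization of the strata}\label{sec:shape}

\subsection{Arbitrary multicurves}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If no $\U$ and $C$ exist, there are $Y_m,Y_m'\to X$ with
$$
\dist(\chi_m,\chi'_m)^2>m\,\Delta(Y_m,Y'_m).
$$
In particular $\chi_m\ne\chi_m'$. Choose representatives $\rho_m\to\hol$ of $\chi_m$. Let $\rho_m'$ be a representative of $\chi_m'$ nearest to $\rho_m$; it exists because conjugacy classes of irreducible representations are closed. Then $\delta_m=|\rho_m'-\rho_m|$ is positive and tends to zero. Since $\dist(\chi_m,\chi'_m)=O(\delta_m)$, we have $\Delta(Y_m,Y'_m)=o(\delta_m^2)$.

Along a subsequence, $(\rho'_m-\rho_m)/\delta_m$ converges to a unit vector $\dot\rho$. By minimality, $\rho'_m-\rho_m$ is orthogonal to $[Z,\rho_m']$ for all $Z\in\g$. So $\dot\rho$ is orthogonal to all $[Z,\hol]$, and its class $c$ is non-zero. Proposition \ref{prop:negative} gives $c\in\mathcal H$ and $Q(c)\le0$, which contradicts Theorem \ref{thm:positive}. This proves \eqref{eq:main}.

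We take $\U$ so small that $\ell$ is bounded on it and that it lies over the chart of $\Defo(M)$ given by the character. The map $(\alpha,\ell)$ is continuous, and by \eqref{eq:main} the character is a H\"older continuous function of $(\alpha,\ell)$ on $\U$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
Since $\beta$ and $\ell$ are bounded, \eqref{eq:main} shows that $\chi$ is a H\"older continuous function of $(\alpha,x)$ on $\U$.

For $Y\in\U^\circ$, every piece is the smooth part of the link of a vertex of $Y$, and all cone angles are less than $2\pi$. So every piece has irreducible holonomy in $Y$. By Lemma \ref{lem:fix}, the developed vertices depend continuously on the holonomy, and hence $\ell$ is a continuous function of $\chi$ on $\U^\circ$. Thus $(\alpha,x)$ embeds $\U^\circ$. Theorem \ref{thm:old}, applied to $Y$, provides a continuous injection of an open ball of dimension $N+n$ into $\U^\circ$ whose image contains $Y$. By invariance of domain, $(\alpha,x)(\U^\circ)$ is open.
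\end{proof}

\subsection{Splittable multicurves}

We recall the splitting condition \cite[section 3.1]{MW}. Let $\gamma\subset N_j$ be a simple closed curve whose holonomy is a non-trivial rotation of $\mathbb S^2$. The longitude about its two fixed points, the \emph{poles}, defines a $1$-form $d\theta$ near $\gamma$. The curve is \emph{splittable} if its development avoids the poles and $d\theta(\dot\gamma)$ never vanishes. Its \emph{cone angle} is $|\int_\gamma d\theta|$, which is not a multiple of $2\pi$. Admissibility turns out to follow from this condition.

\begin{lemma}\label{lem:irred}
If all curves of the multicurve $\vec\nu$ are splittable, then the holonomy of $X$ is irreducible on every piece.
\end{lemma}

\begin{proof}
Let $P$ be a closed piece, with small round discs about the cone points removed. If its holonomy is reducible, it fixes a point $z\in\mathbb S^2$. The height function in the direction $z$ then descends to $P$, and all zeroes of its gradient have index $+1$. Each boundary curve has non-trivial holonomy, so its poles are $\pm z$. Along it, the gradient spans $\ker d\theta$ and is therefore transverse to the curve. The Poincar\'e--Hopf formula now shows that $P$ has non-negative Euler characteristic, a contradiction.
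\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}(1)]
We use two results of \cite{MW}. First, an irreducible $\SU(2)$-representation of a punctured sphere with non-trivial peripheral rotations has an admissible pair-of-pants decomposition \cite[Proposition 2.4]{MW}. By Lemma \ref{lem:irred} this applies to each piece, so $\vec\nu$ extends to an admissible decomposition of $\coprod N_j$.

Second, for an admissible decomposition and $(\alpha,\ell)$ close to $(\alpha^0,0)$, a compatible deformation with these old angles and new lengths exists, provided that the curves with $\ell_i>0$ are splittable and disjoint. Its character depends continuously on $(\alpha,\ell)$ \cite[Proposition 4.2 and Theorem 4.3]{MW}.

We give the added curves length zero. The new cone angles are the cone angles along the $\nu_i$ in slightly deformed links, so they lie in the intervals prescribed by $w$. We thus obtain a continuous local section of $(\alpha,\ell)$ through $X$. Hence $(\alpha,\ell)(\U)$ is a neighbourhood of $(\alpha^0,0)$, and Theorem \ref{thm:main} concludes the proof.
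\end{proof}

\begin{rem}
By Lemmas \ref{lem:irred} and \ref{lem:fix}, in this case $\ell$ is a continuous function of $\chi$ near $X$. So near $X$ the space $S(X,\vec\nu,w)$ is a subspace of $\Defo(M)$, and the proof shows that all its elements are realized by compatible deformations.
\end{rem}

\subsection{Existence of splittable decompositions}

Let $L$ be the link of a vertex. It has curvature at least $1$ in the comparison sense and is not a suspension, so its diameter is less than $\pi$. Shortest paths between smooth points avoid the cone points. A \emph{digon} is the simple closed curve formed by two distinct shortest paths between smooth points $x$ and $y$.

\begin{lemma}\label{lem:digon}
A digon has non-trivial holonomy and its development avoids the poles. The form $d\theta$ has constant sign on its one-sided tangent vectors, and $|\int d\theta|<2\pi$.
\end{lemma}

\begin{proof}
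Starting at $x$, the digon develops to two segments $[x_0,y_0]$ and $[y_0,x_1]$ of the same length, less than $\pi$. Its holonomy $h$ maps $x_0$ to $x_1$. The two paths have distinct directions at $y$, so $x_0\ne x_1$ and $h$ is non-trivial. They also have distinct directions at $x$, so $hy_0\ne y_0$.

The poles of $h$ lie on the great circle $\Pi$ of points equidistant from $x_0$ and $x_1$. The great circle through $x_0$ and $y_0$ meets $\Pi$ only in $\pm y_0$, so it misses the poles. Hence $\theta$ is strictly monotone on $[x_0,y_0]$, with non-zero derivative, and varies there by less than $\pi$. The reflection in $\Pi$ reverses $d\theta$ and maps $[x_0,y_0]$ to $[x_1,y_0]$. So $d\theta$ has the same sign and the same integral on $[y_0,x_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}(2)]
Let $L$ have $d$ cone points. Choose a smooth point $x$ which is joined to each of them by a unique shortest path. The cut locus $T$ of $x$ is the image of the boundary of the Dirichlet polygon of $x$, cf.~\cite[Chapter 3]{CHK}. It is a finite tree whose leaves are the cone points. Around any other point of $T$, the branches of $T$ alternate with the shortest paths coming from $x$.

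Replace each vertex of $T$ of valence at least four by an abstract planar trivalent tree, respecting the cyclic order of the branches. The resulting trivalent tree has $d-3$ inner edges, and we attach a digon from $x$ to each of them. For an edge of $T$ we take the two shortest paths to one of its interior points. For an edge inserted at a vertex $y$ we take the two shortest paths to $y$ which divide the branches at $y$ as this edge does. Each digon meets $T$ once, and so it divides the cone points in the same way as its edge. These $d-3$ partitions are distinct, and all their parts have at least two elements.

Fix a leaf, and consider for each digon the disc bounded by it which misses this leaf. This disc is swept out by the shortest paths to the branches of $T$ that it contains. Any two of these discs are therefore nested or have disjoint interiors. Replace each digon by the parallel curve at a small distance inside its disc, using larger distances for smaller discs, and round off the corners. The new curves are disjoint, so they form a pair-of-pants decomposition.

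Their tangent vectors are close to tangent vectors of the digon or, near a corner, to positive combinations of the two one-sided tangent vectors. By Lemma \ref{lem:digon} the curves are splittable with cone angles less than $2\pi$. The last assertion follows from part (1), taking $\alpha=\alpha^0$ and all $\ell_i>0$.
\end{proof}

\subsection{Curves with trivial holonomy}\label{sec:trivial}

In \cite[section 3.2]{MW}, local splittings along curves with trivial holonomy are constructed, and the question of their extension to $M$ is left open. Taking $Y'=X$ in \eqref{eq:main} gives an obstruction when the old cone angles are fixed.

\begin{cor}\label{cor:trivial}
Let $Y\in\U$ have old cone angles $\alpha^0$. If its hyperbolic structure differs from that of $X$, then $\ell_i(Y)>0$ and $\beta_i(Y)>\beta_i(X)$ for some $i$. In particular, if all curves of $\vec\nu$ have trivial holonomy in $X$, then $Y$ has no new edge of cone angle less than $2\pi$.
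\end{cor}

\begin{proof}
The first assertion is immediate from \eqref{eq:main}. In the second case $\beta_i(X)=2\pi\ge\beta_i(Y)$ for all $i$, by Lemma \ref{lem:spin}. So $Y$ and $X$ have the same character, and $\beta_i(Y)=2\pi$ by \eqref{eq:trace}.
\end{proof}

Such curves do occur. Consider, as in \cite{MW}, the double of a spherical square $ABCD$ with angles $2\pi/3$. It is the link of the apex in the double of a hyperbolic pyramid. The path from $A$ to the midpoint of $CD$ in one face, and from there to $B$ in the other face, is a geodesic of length $\pi$. Its endpoints have equal cone angles and develop to antipodal points, so the curve $\nu$ surrounding it has trivial holonomy. By Corollary \ref{cor:trivial}, no pair $(\alpha^0,\ell)$ with $\ell>0$ is realized near $X$ by a cone-manifold of type $\nu$ with cone angles less than $2\pi$. For such cone-manifolds, uniqueness thus holds for every multicurve, whereas existence does not.

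\end{document}
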